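\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\bigO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\Step}{Step}

\begin{document}

\title[Extra-Gradient Methods that Match Optimal Tuning]{Extra-Gradient Methods that Match Optimal Tuning\\ in Min-Max Optimization and Games}
\author{Claude}
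\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an extra-gradient method for monotone variational inequalities that matches, up to an absolute constant, the guarantee of mirror-prox with an optimally tuned step-size. The method is not told the smoothness class of the operator, its constants, the distance to a solution, the horizon or a target accuracy. Poor initial guesses cost only an \emph{additive} logarithmic number of iterations, whereas earlier methods of this kind lose a \emph{multiplicative} factor that is at least logarithmic. The result covers bounded, H\"older and Lipschitz operators, unbounded domains, and operators with singularities. It strengthens the rate interpolation theorem of Antonakopoulos, Belmega and Mertikopoulos, and it does not need their regularity assumption on the metric. The method stores two accuracy certificates and recombines them so that the search for the right length scale is amortized over the whole run.
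\end{abstract}

\maketitle

\section{Introduction}

Convex-concave min-max problems, monotone games and many resource allocation problems are variational inequalities with a monotone operator. The standard tools for solving them are the extra-gradient algorithm \cite{Kor76} and its non-Euclidean version, mirror-prox \cite{Nem04}. If a solution lies at distance $R$ from the starting point, $T$ well-tuned iterations give an error of order $MR/\sqrt T$ for an operator bounded by $M$, and of order $LR^2/T$ for an $L$-Lipschitz one. Neither rate can be improved in high dimension \cite{NY83,Nem92,OX21}. The tuning, however, depends on quantities that are seldom known.

The AdaProx algorithm of Antonakopoulos, Belmega and Mertikopoulos \cite{ABM21} attains the rates $\log T/\sqrt T$ and $1/T$ with no tuning. It does so on unbounded domains and for operators that blow up at the boundary. Its dependence on $M$, $L$ and $R$ is much worse than that of the tuned method. Later work has reduced this loss, for Euclidean problems on compact domains, to a logarithmic factor. We show that with an exact oracle it can be reduced to a constant.

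\para{Our contributions}
We propose an anytime algorithm, TwinProx, with the following properties (Theorem~\ref{thm:main}).
\begin{enumerate}[leftmargin=1cm]
\item For every H\"older exponent $\nu\in[0,1]$, its error is $\bigO(L_\nu R^{1+\nu}/T^{(1+\nu)/2})$, with an absolute constant. The same run adapts to any concave modulus of continuity.
\item Its only numerical inputs are a lower estimate $r$ of $R$ and an initial step weight. They affect only a burn-in period, which is logarithmic in the factors by which they are wrong.
\item The bound holds on unbounded domains, for all test domains at once, and relative to local norms, so singular operators are allowed.
\end{enumerate}
Here $R$ is measured by the square root of a regularizer, and this root is required to be convex. Section~\ref{sec:root} gives such regularizers for the Euclidean, entropic and singular geometries, and constructs one from any regularizer allowed in \cite{ABM21}. For metrically bounded operators we also make the dependence on $\rho=R/r$ doubly logarithmic: the accuracy of $k$ tuned steps costs $\bigO(k+k\log\log(4\rho)/\log k)$ evaluations (Theorem~\ref{thm:short}).

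\para{Related work}
Table~\ref{tab:related} lists the closest results. Bach and Levy \cite{BL19} obtained rate interpolation on domains of known diameter. Ene and Nguyen \cite{EN22} removed the logarithmic factor in $T$ and allowed unbounded domains, for a fixed norm. Their dependence on the radius is optimal when a step parameter is chosen proportional to that radius. The line-search method of Stonyakin et al.\ \cite{SGD22} covers H\"older operators but takes a target accuracy as input, and choosing the best accuracy for a given budget requires the unknown constants. Parameter-free methods for Lipschitz operators, such as \cite{SK26}, do not address the non-smooth case.

The best adaptation to an unknown scale that we know of for variational inequalities is due to Chakraborty, Rodomanov, Stich and Nedi\'c \cite{CRSN26}. On a compact Euclidean domain, their distance-adaptive method loses a factor $\rho^{1/T}\log(e\rho)$ against the tuned bound, where $\rho$ is the ratio of the diameter to its initial estimate. We remove this factor and the compactness assumption. Unlike \cite{BL19,EN22,CRSN26}, we do not treat noise. With noise, a factor of order $\sqrt{\log\rho}$ in the expected error is unavoidable, already for convex minimization \cite{CH24}.

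More is known for convex minimization. Distance adaptation loses logarithmic factors in finite time \cite{IHC23,DM23,MRVS26}, although \cite{DM23} avoids them asymptotically. The bisection of Carmon and Hinder \cite{CH22} multiplies the number of oracle calls by a double logarithm. Recently, Jiang, Tang and Zhang \cite{JTZ26} obtained the tuned complexity for Euclidean convex minimization with an anytime bundle-level method, so we claim no novelty for the rate in that case. Their method uses objective values to set levels and to compare points, and a variational inequality has no such values.

Several of our ingredients are borrowed. The basic step is a form of Nesterov's dual extrapolation \cite{Nes07}, and its weight is chosen by the tolerant backtracking of \cite{Nes15,SGD22}. Accuracy certificates come from \cite{NOR10}, and aggregation of cuts from bundle methods \cite{Kiw83}. Drori and Taylor \cite{DT20} showed that exact line searches can replace knowledge of $R$ in minimization; our search can be read as an amortized substitute for them. Our potential function is reminiscent of combinations of subgradient and cutting-plane methods \cite{RN23}. To our knowledge, the two-certificate search and its analysis are new.

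\begin{table}[t]
\centering\footnotesize
\begin{tabular}{lcccc}
\toprule
 & AdaProx \cite{ABM21} & AdaPEG \cite{EN22} & DA EGM \cite{CRSN26} & TwinProx\\
\midrule
Unbounded domain & yes & yes & no & yes\\
Singularities & yes & no & no & yes\\
H\"older rates & no & no & yes & yes\\
Noise & no & yes & yes & no\\
Factor lost to an unknown scale & polynomial & polynomial & logarithmic & constant\\
\bottomrule
\end{tabular}
\smallskip
\caption{Guarantees proved for the closest methods. The last two entries of the last row apply after logarithmically many iterations.}
\label{tab:related}
\end{table}

\section{Problem Setup and Blanket Assumptions}

\subsection{Variational inequalities}
Let $\X\subseteq\R^d$ be convex, but not necessarily closed or bounded, and let $V\colon\X\to\R^d$. The problem is to
\begin{equation}\label{eq:VI}\tag{VI}
\text{find $x^*\in\X$ with }\ \ip{V(x^*)}{u-x^*}\ge0\ \text{ for all }u\in\X.
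\end{equation}
For a min-max problem with loss $\mathcal L(x_1,x_2)$ one takes $V=(\nabla_{1}\mathcal L,-\nabla_{2}\mathcal L)$. For a game one stacks the players' individual gradients.

Throughout, we assume that \eqref{eq:VI} has a solution $x^*$ and that $V$ is monotone: $\ip{V(x)-V(x')}{x-x'}\ge0$ for all $x,x'\in\X$. Consequently,
\begin{equation}\label{eq:minty}
\ip{V(y)}{y-x^*}\ge0\qquad\text{for all }y\in\X.
\end{equation}
We write $\log$ for the logarithm in base $2$.

\subsection{Merit functions}
The error of $\hat x$ on a test domain $\cC\subseteq\X$ is the restricted gap of \cite{Nes07},
\[
\Gap_\cC(\hat x)=\sup_{u\in\cC}\ip{V(u)}{\hat x-u}.
\]
Take points $y_i\in\X$ and weights $w_i\ge0$ with sum $W>0$, and let $\bar y=\sum_iw_iy_i/W$. By monotonicity,
\begin{equation}\label{eq:cuts}
\ip{V(u)}{\bar y-u}\le \frac{z(u)}{W}\quad\text{for all }u\in\X,
\qquad\text{where } z(u)=\sum_iw_i\ip{V(y_i)}{y_i-u}.
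\end{equation}
All our estimates are upper bounds on $z(u)/W$. By the usual convexity argument, they therefore also bound the objective gap in convex minimization and the duality gap in convex-concave problems.

\subsection{Local norms and moduli}
Each $x\in\X$ carries a norm $\norm{\cdot}_x$ on $\R^d$, with dual norm $\norm{\cdot}_{x,*}$. We assume nothing about how these norms vary with $x$. Following \cite{ABM21}, $V$ is \emph{metrically bounded}, respectively \emph{metrically smooth}, if for all $x,x'\in\X$
\begin{align}
\norm{V(x)}_{x,*}&\le M,\label{eq:MB}\tag{MB}\\
\norm{V(x')-V(x)}_{x,*}&\le L\norm{x'-x}_{x'}.\label{eq:MS}\tag{MS}
\end{align}
The next definition covers both conditions and those in between.

\begin{definition}
Let $\omega\colon(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(s)/s$ nonincreasing. We call $\omega$ a \emph{modulus} for $V$ if either $\omega\equiv M$ and \eqref{eq:MB} holds, or
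\begin{equation}\label{eq:mod}
\norm{V(x')-V(x)}_{x,*}\le\omega(\norm{x'-x}_{x'})\qquad\text{for all distinct }x,x'\in\X.
\end{equation}
\end{definition}

The choice $\omega(s)=Ls$ is \eqref{eq:MS}, and $\omega(s)=L_\nu s^\nu$ is its H\"older analogue.

\subsection{Regularizers}
A \emph{Bregman--Finsler function} \cite{ABM21} is a convex lower semicontinuous function $h\colon\R^d\to\R\cup\{\infty\}$ with $\dom\partial h=\X$, such that $\partial h$ has a continuous selection $\nabla h$ and, for some $K>0$,
\[
D(u,x):=h(u)-h(x)-\ip{\nabla h(x)}{u-x}\ge\tfrac K2\norm{u-x}_x^2\qquad(x\in\X,\ u\in\dom h).
\]
We only use the following consequence of this definition.

\begin{definition}
A function $\psi\colon\X\to[0,\infty)$ is a \emph{$K$-regularizer} if, for each affine function $z$ and each $b>0$, there is a point $x=Q_b(z)\in\X$ with
\begin{equation}\label{eq:growth}
z(u)-b\psi(u)\le z(x)-b\psi(x)-\tfrac{bK}2\norm{u-x}_x^2\qquad\text{for all }u\in\X.
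\end{equation}
\end{definition}

For any starting point $X_1\in\X$, the function $D(\cdot,X_1)$ is a $K$-regularizer (Lemma~\ref{lem:reg}), and $Q_b$ is then a prox-mapping. We assume that $\psi$ and $Q_b$ can be evaluated, and we measure cost by evaluations of $V$.

\section{The AdaProx Algorithm and its Limits}

AdaProx is mirror-prox with a step-size built from past differences of operator values. Let $\cC$ be a compact neighborhood of a solution and put $H=\sup_{u\in\cC}D(u,X_1)$. Under a regularity assumption that compares the local norms at different points, \cite[Theorem~2]{ABM21} bounds the gap of its averaged iterate by
\[
\bigO\!\left(\frac{H+M^3(1+1/K)^2+\log(1+4M^2(1+2/K)^2T)}{\sqrt T}\right)\ \text{ under \eqref{eq:MB}},
\qquad
\bigO\!\left(\frac HT\right)\ \text{ under \eqref{eq:MS}}.
\]
The constant in the second bound depends on the limit of the step-sizes and is not explicit. The benchmarks set by optimal tuning are
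\begin{equation}\label{eq:tuned}
M\sqrt{H/(KT)}\qquad\text{and}\qquad LH/(KT).
\end{equation}

The factor $\log T$ and the dependence on $M$ and $L$ can be repaired with known tools, as we show next. The difficulty is to replace $H$ by $\sqrt H$ in the non-smooth bound. A method that doubles its guess of the distance may need of the order of $T$ steps to refute each guess. This is the source of the logarithmic factors in distance adaptation.

\section{Rate Interpolation: the Case of a Fixed Scale}\label{sec:fixed}

Our methods work with the affine function $z$ of \eqref{eq:cuts}. Fix a $K$-regularizer $\psi$. Given a regularization strength $b>0$ and a weight $\lambda>0$, an extra-gradient step from $z$ is
\begin{equation}\label{eq:step}\tag{EG}
x=Q_b(z),\qquad y=Q_b\bigl(z-\lambda\ip{V(x)}{\cdot}\bigr),\qquad z'=z+\lambda\ip{V(y)}{y-\cdot\,}.
\end{equation}
Define the \emph{energy} of $z$ and the \emph{safe weight} of a modulus $\omega$ by
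\[
\Phi_b(z)=\max_{u\in\X}\{bz(u)-b^2\psi(u)\},
\qquad
\Lambda(b)=\frac{\sqrt K}{\omega\bigl(1/(b\sqrt K)\bigr)}.
\]
The conditions on $\omega$ give
\begin{equation}\label{eq:Lambda}
\Lambda(b)\le\Lambda(\kappa b)\le\kappa\Lambda(b)\qquad\text{for all }\kappa\ge1.
\end{equation}
A step with $\lambda\le\Lambda(b)$ raises the energy by at most $2$ (Lemma~\ref{lem:energy}). The function $\Lambda$ is unknown, but the energy can be computed.

This suggests the following method. Take $\psi=D(\cdot,X_1)$ and $r,\lambda_0>0$, and start from $z=0$, $j=1$, $\lambda=\lambda_0$. Each iteration computes \eqref{eq:step} with $b=\sqrt j/r$. If $\Phi_b(z')\le\Phi_b(z)+2$, it replaces $(z,j,\lambda)$ by $(z',j+1,2\lambda)$. Otherwise it halves $\lambda$. The output $\bar X_T$ is the weighted average of the accepted points $y$. We measure the quality of the initial weight by
\begin{equation}\label{eq:a}
a=\bigl|\log\bigl(\lambda_0/\Lambda(1/r)\bigr)\bigr|.
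\end{equation}

\begin{theorem}\label{thm:fixed}
Let $h$ be any Bregman--Finsler function, let $\omega$ be a modulus for $V$, and let $H=\sup_{u\in\cC}D(u,X_1)$. For $T\ge12(a+1)$, the method above satisfies
\[
\Gap_\cC(\bar X_T)\le17\,\omega\!\left(\frac r{\sqrt{KT}}\right)\frac{4r+H/r}{\sqrt{KT}}.
\]
\end{theorem}

The bound equals $17M(4r+H/r)/\sqrt{KT}$ under \eqref{eq:MB} and $17L(4r^2+H)/(KT)$ under \eqref{eq:MS}. This already sharpens \cite[Theorem~2]{ABM21}, by a direct adaptation of \cite{Nes07,Nes15} to local norms. It matches the first benchmark in \eqref{eq:tuned} only if $r$ is of order $\sqrt H$. The rest of the paper removes this requirement.

\section{Root-Convex Regularizers}\label{sec:root}

A bound proportional to $\sqrt H$ asks for an estimate of $z(u)$ that is linear in $\sqrt{\psi(u)}$. Such estimates can be read off from $Q_b(z)$ when $\sqrt\psi$ is convex.

\begin{definition}
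A $K$-regularizer $\psi$ is \emph{root-convex} if $N=\sqrt\psi$ is convex and positive on $\X$. We then write
\[
r=\min_\X N,\qquad R=N(x^*),\qquad\rho=R/r\ge1.
\]
\end{definition}

The minimum is attained at $Q_1(0)$, so $r>0$. In the first three examples below, $\psi$ is differentiable, $z-b\psi$ attains its maximum on $\X$, and \eqref{eq:growth} follows from first-order optimality.

\begin{example}[Euclidean geometry]
Let $\X$ be closed and $\psi(u)=r^2+\norm{u-X_1}_2^2$. Then $K=2$, the map $Q_b$ is a projection, and $N(u)=\norm{(r,u-X_1)}_2$ is convex. For small $r$, the number $R$ is essentially the distance from $X_1$ to $x^*$.
\end{example}

\begin{example}[Singular geometry]
For load balancing, \cite{ABM21} uses $\X=(0,1]^d$, the norms $\norm w_x=\max_i|w_i|/x_i$, and $h(u)=\sum_i1/u_i$. The unbounded operator $V_i(x)=-1/x_i$ satisfies \eqref{eq:MB} and \eqref{eq:MS} for these norms. We have $D(u,x)=\sum_i(u_i-x_i)^2/(x_i^2u_i)\ge\norm{u-x}_x^2$, so $K=2$. With $X_1=(1,\dots,1)$, put
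\[
\psi(u)=r^2+D(u,X_1)=r^2+\sum\nolimits_i\bigl(u_i^{-1/2}-u_i^{1/2}\bigr)^2 .
\]
Then $N$ is the Euclidean norm of a vector of nonnegative convex functions, so it is convex. The function $\psi$ remains root-convex when $\X$ is intersected with a closed convex set, such as a total-load constraint.
\end{example}

\begin{example}[Entropic geometry]
Let $\X$ be the simplex with the $\ell_1$ norm, and let $\pi\in\X$ have positive entries. In the spirit of the root-logarithmic regularizers of \cite{NBC21}, put
\[
n(s)=(1+s)\sqrt{1+\ln(1+s)},\qquad N(u)=\sum\nolimits_i\pi_i\,n(u_i/\pi_i).
\]
A computation gives $nn''\ge1/4$ on $[0,\infty)$, so $N$ is convex. Writing $n_i=n(u_i/\pi_i)$, the second derivative of $\psi=N^2$ in a direction $w$ is at least
\[
\tfrac12\Bigl(\sum\nolimits_i\pi_in_i\Bigr)\Bigl(\sum\nolimits_i\frac{w_i^2}{\pi_in_i}\Bigr)\ge\tfrac12\norm w_1^2 .
\]
Hence $K=1/2$. The Cauchy--Schwarz inequality and convexity of relative entropy give $4\le\psi(u)\le7+2\,\mathrm{KL}(u\,\|\,\pi)$.
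\end{example}

\begin{example}[Arbitrary geometry]\label{ex:any}
For any Bregman--Finsler function and any $r>0$, the function $N=r+D(\cdot,X_1)/(2r)$ is convex, and $N^2$ is a $K$-regularizer by Lemma~\ref{lem:reg}. Our main theorem thus applies to every problem covered by \cite[Theorem~2]{ABM21}. For this generic choice the radius of $\cC$ is $r+H/(2r)$ rather than $\sqrt{r^2+H}$.
\end{example}

\section{The TwinProx Algorithm and its Guarantees}

From now on $\psi=N^2$ is a root-convex $K$-regularizer.

\para{Certificates}
Let $i$ index the steps \eqref{eq:step} computed so far, with data $(y_i,\lambda_i,b_i)$. A \emph{certificate} $P$ consists of coefficients $\theta_i\ge0$ and numbers $c\in\R$, $v\ge0$ such that
\begin{equation}\label{eq:cert}
z(u):=\sum_i\theta_i\lambda_i\ip{V(y_i)}{y_i-u}\le c+2\sqrt v\,N(u)\qquad\text{for all }u\in\X.
\end{equation}
We attach to it the sums
\[
W=\sum_i\theta_i\lambda_i,\qquad Y=\sum_i\theta_i\lambda_iy_i,\qquad t=\sum_i\theta_i,\qquad p=\sum_i\theta_i/b_i.
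\]
Only $(z,W,Y,t,p,c,v)$ has to be stored. Since the square root is concave, a convex combination of certificates is a certificate. The \emph{score} of $P$ is the affine function
\[
\ell_P(b)=4t-v+\sigma(P)\,b,\qquad\text{with \emph{slope} }\ \sigma(P)=-(c+p).
\]
Scores combine linearly. If $s$ lies between the distinct slopes of $A$ and $A'$, we write $\mix_s(A,A')$ for their convex combination with slope $s$.

The certificate $P'=\Step(P,b,\lambda)$ is obtained by applying \eqref{eq:step} to the function $z$ of $P$, giving the new step the coefficient $1$, and setting
\[
x'=Q_b(z'),\qquad c'=z'(x')-2b\psi(x'),\qquad v'=b^2\psi(x').
\]
The step \emph{passes} if $\ell_{P'}(b)\ge\ell_P(b)+1$. Lemma~\ref{lem:cert} shows that $P'$ is a certificate, and that the step passes whenever $\lambda\le\Lambda(b)$.

Our goal is a certificate with slope zero and score of order $T$. Such a certificate has $c\le0$, $v\le4t$ and $t$ of order $T$, and the term $p$ will ensure that many of its steps have large weights. A passing step raises the score at one point $b$, but it may tilt the score arbitrarily. We therefore keep two certificates with opposite slopes and use them to cancel the tilt.

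\para{The method}
The state consists of a number $S>0$, certificates $P_\pm$ with slopes $\pm S$, a center $\beta\ge0$ and a weight $\lambda$. For $|s|\le S$ write $P[s]=\mix_s(P_-,P_+)$. Initially $S=r$, $\beta=0$ and $\lambda=\lambda_0$. The initial certificates $P_\pm$ contain no steps and have $c=\mp r$ and $v=1/4$; they satisfy \eqref{eq:cert} because $N\ge r$. One iteration of TwinProx has three parts.

\begin{enumerate}[leftmargin=1cm,itemsep=3pt]
\item \emph{Probe.} Put $\delta=1/(40S)$, $b_+=\beta+\delta$ and $A_+=\Step(P[0],b_+,\lambda)$.
If $\beta\ge2\delta$, put $b_-=\beta-\delta$ and $A_-=\Step(P[0],b_-,\lambda)$.
If $\beta<2\delta$, take no second step: put $b_-=0$, and let $A_-$ be $P[0]$ with $c$ increased by $3S$.
\item \emph{Test.} If a step did not pass, halve $\lambda$ and end the iteration. Otherwise call the iteration \emph{successful}, double $\lambda$, and continue.
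\item \emph{Update.} Apply the first rule whose condition holds. All right-hand sides refer to the old state.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item If $|\sigma(A)|\le2S$ for some $A\in\{A_-,A_+\}$, set
\[
P_\pm\leftarrow\tfrac16A+\tfrac56P\bigl[(\pm3S-\sigma(A))/5\bigr],\qquad S\leftarrow S/2.
\]
\item If $\sigma(A_+)<-2S$, set $P_-\leftarrow\mix_{-S}(A_+,P_+)$ and $\beta\leftarrow b_+$.
\item If $\sigma(A_-)>2S$, set $P_+\leftarrow\mix_{S}(A_-,P_-)$ and $\beta\leftarrow b_-$.
\item Otherwise, set $P_\pm\leftarrow\mix_{\pm2S}(A_\pm,P[0])$ and $S\leftarrow2S$.
\end{enumerate}
\end{enumerate}
After $T$ iterations the output is $\bar X_T=Y/W$, computed from $P[0]$ (or any point of $\X$ if $W=0$). An iteration evaluates $V$ at most four times and $Q$ at most six times, and the memory is $\bigO(d)$. The method does not use $K$, $\omega$ or the local norms.

\para{Convergence speed}
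Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\psi=N^2$ be a root-convex $K$-regularizer, let $\omega$ be a modulus for $V$, and let $a$ be as in \eqref{eq:a}. For every
\[
T\ge T_0:=3200\,(8+a+2\log\rho),
\]
the output of TwinProx satisfies
\begin{equation}\label{eq:main}
\ip{V(u)}{\bar X_T-u}\le1920\;\omega\!\left(\frac{160R}{\sqrt{KT}}\right)\frac{N(u)}{\sqrt{KT}}\qquad\text{for all }u\in\X.
\end{equation}
In particular, let $\cC$ contain $x^*$ and put $H_\psi=\sup_\cC\psi$. Then, with absolute constants:
\begin{enumerate}[label=\alph*),leftmargin=1cm,itemsep=2pt]
\item under \eqref{eq:MB}, $\Gap_\cC(\bar X_T)=\bigO\bigl(M\sqrt{H_\psi/(KT)}\bigr)$;
\item under \eqref{eq:MS}, $\Gap_\cC(\bar X_T)=\bigO\bigl(LH_\psi/(KT)\bigr)$;
\item if $\omega(s)=L_\nu s^\nu$ with $\nu\in[0,1]$, $\Gap_\cC(\bar X_T)=\bigO\bigl(L_\nu(H_\psi/(KT))^{(1+\nu)/2}\bigr)$.
\end{enumerate}
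\end{theorem}

When $\psi=r^2+D(\cdot,X_1)$ is root-convex and $r^2\le H$, parts a) and b) are the benchmarks \eqref{eq:tuned}. There is little reason to choose $r$ large, since dividing it by $2^m$ adds only $\bigO(m)$ to $T_0$. We have not optimized the numerical constants, and they are too large to suggest a practical gain by themselves. The theorem concerns the averaged output and makes no claim about individual iterates.

The proof is in Appendix~\ref{app:rates}. It rests on the following lemma, which says that a successful iteration either raises the score or doubles the slope, and that the slope cannot be large.

\begin{lemma}\label{lem:key}
The updates are well defined. After $j$ successful iterations, the certificates $P_\pm$ have slopes $\pm S$, and:
\begin{enumerate}[label=\alph*),leftmargin=1cm,itemsep=2pt]
\item $\ell_{P_\pm}(\beta)\ge m_j:=\bigl(j-10-5\log(S/r)\bigr)/40$;
\item $S/r\le16\rho^2\sqrt{\max\{j,1\}}$.
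\end{enumerate}
\end{lemma}

The unknown distance enters $m_j$ only through the subtracted term $5\log(S/r)$. This is why its cost is additive.

\para{Short runs}
Some burn-in is necessary. On $\X=\R$, consider $V(x)=\operatorname{sign}(x-x^*)$ with $x^*\in\{1,4,\dots,4^n\}$. The gap of $\hat x$ on $[-2x^*,2x^*]$ is at least $|\hat x-x^*|$, so a gap of at most $x^*/2$ requires a different output for each $x^*$. A deterministic method that makes $T$ evaluations has at most $3^T$ possible outputs, so it needs $3^T\ge n+1$. Hence $\Omega(\log\log\rho)$ evaluations are unavoidable. For metrically bounded operators, a preliminary search achieves this doubly logarithmic dependence.

\begin{theorem}\label{thm:short}
Let $\psi=N^2$ be a root-convex $K$-regularizer and suppose that \eqref{eq:MB} holds. For each integer $k\ge2$ there is a deterministic method, which uses $K$ and the dual local norms but neither $M$ nor $R$, that stops after
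\[
\bigO\!\left(k+\frac{k\log\log(4\rho)}{\log k}\right)
\]
evaluations of $V$ and returns a point $\hat x$ with
\[
\ip{V(u)}{\hat x-u}\le\frac{11M\,(R+N(u))}{\sqrt{Kk}}\qquad\text{for all }u\in\X.
\]
\end{theorem}

For fixed $\varepsilon>0$, the cost is $\bigO(k)$ as soon as $k\ge(\log 4\rho)^\varepsilon$. We do not know whether the bound is optimal when $k$ grows more slowly than every power of $\log\rho$.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\section{Properties of Regularizers}

\begin{lemma}\label{lem:reg}
Let $h$ be a Bregman--Finsler function with constant $K$, and write $D=D(\cdot,X_1)$. Let $\chi\colon[0,\infty)\to[0,\infty)$ be convex and differentiable, with $\chi'\ge1$. Then $\chi\circ D$ is a $K$-regularizer.
\end{lemma}

We use this with $\chi(s)=s$ and with $\chi(s)=(r+s/(2r))^2$.

\begin{proof}
After dividing $z$ by $b$, we may assume $b=1$. Extend $\chi\circ D$ by $+\infty$ outside $\dom h$. It is lower semicontinuous and at least $\frac K2\norm{\cdot-X_1}^2_{X_1}$. Hence $\chi\circ D-z$ has a minimizer $x\in\dom h$.

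For $u\in\dom h$ and $s\in(0,1]$, put $x_s=x+s(u-x)$. Comparing $x$ with $x_s$ and using the convexity of $D$ gives
\[
\chi\bigl((1-s)D(x)+sD(u)\bigr)-\chi(D(x))\ge s\,(z(u)-z(x)).
\]
Divide by $s$ and let $s\to0$. With $\kappa=\chi'(D(x))\ge1$, we get $\kappa(D(u)-D(x))\ge z(u)-z(x)$. So $g=\nabla z/\kappa$ belongs to $\partial D(x)$, and therefore $x\in\dom\partial h=\X$.

Now let $u\in\X$, and write $\nabla D=\nabla h-\nabla h(X_1)$. Monotonicity of $\partial D$ gives $\ip{\nabla D(x_s)-g}{u-x}\ge0$. By continuity of the selection, $\ip{\nabla D(x)-g}{u-x}\ge0$. Strong convexity then yields $D(u)-D(x)\ge\ip g{u-x}+\frac K2\norm{u-x}_x^2$. Finally, by convexity of $\chi$,
\[
\chi(D(u))-\chi(D(x))\ge\kappa\,(D(u)-D(x))\ge z(u)-z(x)+\tfrac K2\norm{u-x}_x^2.\qedhere
\]
\end{proof}

\section{Main Bounds and Energy Inequality}

The first lemma never compares the norms at two different points. This is why no regularity of the metric is needed.

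\begin{lemma}\label{lem:energy}
Let $\psi$ be a $K$-regularizer and $\omega$ a modulus for $V$. If $\lambda\le\Lambda(b)$, then the step \eqref{eq:step} satisfies $\Phi_b(z')\le\Phi_b(z)+2$.
\end{lemma}

\begin{proof}
Fix $u\in\X$. Put $G=bz-b^2\psi-\Phi_b(z)$, so that $G(x)=0$, and
\[
\alpha=b\sqrt K\norm{u-x}_x,\qquad\xi=b\sqrt K\norm{y-x}_x,\qquad\zeta=b\sqrt K\norm{u-y}_y.
\]
We must show that $E:=G(u)+b\lambda\ip{V(y)}{y-u}$ is at most $2$. Inequality \eqref{eq:growth} at $x$ gives
\begin{equation}\label{eq:G1}
G(u)\le-\alpha^2/2\qquad\text{and}\qquad G(y)\le-\xi^2/2.
\end{equation}
Inequality \eqref{eq:growth} at $y$ gives $G(u)\le G(y)+b\lambda\ip{V(x)}{u-y}-\zeta^2/2$, and so
\begin{equation}\label{eq:G2}
G(u)\le-\xi^2/2-\zeta^2/2+b\lambda\ip{V(x)}{u-y}.
\end{equation}

\emph{Case 1: \eqref{eq:mod} holds.} Let $s_0=1/(b\sqrt K)$, so that $\norm{y-x}_x=\xi s_0$ and $\lambda\omega(s_0)\le\sqrt K$. Then $\norm{V(y)-V(x)}_{y,*}\le\max\{1,\xi\}\,\omega(s_0)$. By \eqref{eq:G2},
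\[
E\le-\xi^2/2-\zeta^2/2+\max\{1,\xi\}\,\zeta\le\bigl(\max\{1,\xi\}^2-\xi^2\bigr)/2\le1/2.
\]

\emph{Case 2: \eqref{eq:MB} holds and $\omega\equiv M$.} Here $\lambda M\le\sqrt K$. Hence $b\lambda\ip{V(x)}{u-y}\le\alpha+\xi$ and $b\lambda\ip{V(y)}{y-u}\le\zeta$. Averaging the bounds on $G(u)$ in \eqref{eq:G1} and \eqref{eq:G2}, we obtain
\[
E\le-\frac{\alpha^2+\xi^2+\zeta^2}4+\frac{\alpha+\xi}2+\zeta\le\frac14+\frac14+1.\qedhere
\]
\end{proof}

The next lemma is the only place where convexity of $N$ is used.

\begin{lemma}\label{lem:cert}
Let $\psi$ be root-convex and let $P$ be a certificate. Then $P'=\Step(P,b,\lambda)$ is a certificate. The step passes if and only if
\begin{equation}\label{eq:pass}
v'+bc'\le v+bc+2,
\end{equation}
and this holds whenever $\lambda\le\Lambda(b)$.
\end{lemma}

\begin{proof}
Let $u\in\X$ and $s\in(0,1]$. The point $x'$ maximizes $z'-bN^2$, and $N$ is convex and positive. Comparing $x'$ with $x'+s(u-x')$ therefore gives
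\[
s\,(z'(u)-z'(x'))\le b\bigl((1-s)N(x')+sN(u)\bigr)^2-bN(x')^2.
\]
Dividing by $s$ and letting $s\to0$, we find
\[
z'(u)\le z'(x')+2bN(x')\,(N(u)-N(x'))=c'+2\sqrt{v'}\,N(u).
\]
So $P'$ is a certificate. Since $t'=t+1$ and $p'=p+1/b$, we have
\[
\ell_{P'}(b)-\ell_P(b)=3-(v'+bc')+(v+bc),
\]
which proves the equivalence. By definition, $v'+bc'=\Phi_b(z')$. By \eqref{eq:cert},
\[
\Phi_b(z)\le bc+\max_{n\ge0}\{2b\sqrt v\,n-b^2n^2\}=v+bc.
\]
Lemma~\ref{lem:energy} now gives \eqref{eq:pass} for $\lambda\le\Lambda(b)$.
\end{proof}

By \eqref{eq:minty}, every certificate has $z(x^*)\ge0$. Together with \eqref{eq:cert}, this gives
\begin{equation}\label{eq:valid}
-c\le2R\sqrt v.
\end{equation}

\section{Rate Interpolation Guarantees}\label{app:rates}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Write $b_j=\sqrt j/r$. At all times $\lambda\ge\min\{2^{j-1}\lambda_0,\Lambda(b_j)/2\}$. Indeed, $\lambda$ is halved only when $\lambda>\Lambda(b_j)$, by Lemma~\ref{lem:energy}. An accepted step doubles $\lambda$ and, by \eqref{eq:Lambda}, at most doubles $\Lambda(b_j)$.

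Suppose that $J$ of the $T$ steps are accepted. The final weight is $2^{2J-T}\lambda_0$, and it is at least $2^{-a-1}\lambda_0$. Hence $J\ge(T-a-1)/2\ge T/3\ge4a$. For $J/2\le j\le J$ we have $\Lambda(b_j)\le\sqrt j\,2^a\lambda_0\le2^j\lambda_0$. The $j$-th accepted weight is thus at least $\Lambda(b_j)/2\ge\Lambda(\sqrt T/r)/(2\sqrt6)$. Summing over these $j$,
\[
W\ge J\Lambda(\sqrt T/r)/(4\sqrt6).
\]

The quantity $\max_\X(z-b\psi)=\Phi_b(z)/b$ is initially zero and is nonincreasing in $b$. The $j$-th accepted step raises its value at $b_j$ by at most $2/b_j$. Therefore
\[
z(u)\le b_J\psi(u)+\sum_{j\le J}2/b_j\le\sqrt J\,(\psi(u)/r+4r).
\]
Divide by $W$, and use $J\ge T/3$, $4\sqrt{18}<17$ and \eqref{eq:cuts}.
\end{proof}

We turn to TwinProx. Call the $j$-th successful iteration \emph{round $j$}. Steps from unsuccessful iterations are discarded. Each probe of round $j$ adds at most one new step to $P[0]$, with coefficient $1$, and the updates are convex combinations. By induction, in every certificate of the state, the coefficients of the steps of any one round sum to at most $1$. In particular, $t\le j$ for the probes of round $j$ and for the certificates held after it.

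\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{Part a).} Put $\tau=1/40$, so that $S\delta=\tau$. Initially $\ell_{P_\pm}(0)=-1/4=m_0$. Suppose that the claim holds before a round, with lower bound $m$. Then $\ell_{P[s]}(\beta)\ge m$ for $|s|\le S$, and $\ell_{P[0]}$ is a constant that is at least $m$. A probe produced by a step satisfies $\ell_{A_\pm}(b_\pm)\ge m+1$. If $\beta<2\delta$, then $A_-$ has slope $-3S$ and satisfies $\ell_{A_-}(b_-)\ge m$; such a probe can be used only in rule (d).

By the formula for $m_j$, we must show that the new lower bound is $m+6\tau$ when $S$ is halved, $m+\tau$ when $S$ is unchanged, and $m-4\tau$ when $S$ is doubled.

\emph{Rule (a).} We have $|\pm3S-\sigma(A)|/5\le S$, so the new certificates are defined. Their slopes are $\pm S/2$. Moreover $\ell_A(\beta)\ge m+1-2S\delta=m+38\tau$. The new scores at $\beta$ are therefore at least $m+38\tau/6\ge m+6\tau$.

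\emph{Rule (b).} The mixture exists because $\sigma(A_+)<-S<\sigma(P_+)$. At the new center, $\ell_{P_+}(b_+)\ge m+S\delta=m+\tau$ and $\ell_{A_+}(b_+)\ge m+1$. Both new scores there are at least $m+\tau$.

\emph{Rule (c).} The mixture exists because $\sigma(P_-)<S<\sigma(A_-)$. We have $\ell_{P_-}(b_-)\ge m+\tau$ and $\ell_{A_-}(b_-)\ge m+1$, and we conclude in the same way.

\emph{Rule (d).} Since the other rules do not apply, $\sigma(A_+)>2S$ and $\sigma(A_-)<-2S$. The mixtures therefore exist, and their scores at $b_+$ and $b_-$ respectively are at least $m$. Their slopes are $\pm2S$, and $|\beta-b_\pm|\le2\delta$. So their scores at $\beta$ are at least $m-4\tau$.

\emph{Part b).} The claim is clear for $j=0$, so let $j\ge1$. Each round lowers $m_j$ by at most $4\tau$, so $m_j\ge-1/4-j/10\ge-j$.

We first show that $\beta\le\sqrt{5j}/r$ after round $j$. The center increases only under rule (b). If this rule is applied in round $i\le j$, then $A_+$ has negative slope, so its entries satisfy
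\[
4t-v\ge\ell_{A_+}(b_+)\ge m_{i-1}+1\ge-i.
\]
Thus $v\le5i$. On the other hand, $v=b_+^2\psi(x')\ge b_+^2r^2$. So the new center $b_+$ is at most $\sqrt{5i}/r$.

Now consider $P_+$ after round $j$. Part a) gives $v\le4t+S\beta-m_j\le5j+S\beta$. By \eqref{eq:valid}, $S=-c-p\le2R\sqrt v$. Hence $S^2\le4R^2(5j+S\beta)$, and so
\[
S\le4R^2\beta+2R\sqrt{5j}\le6\sqrt{5j}\,R^2/r\le16\sqrt j\,\rho^2r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weight}
At the start of any iteration preceded by $j$ rounds,
\[
\lambda\ge\min\{2^j\lambda_0,\ \Lambda(b_+)/6\},\qquad\text{where }b_+=\beta+1/(40S).
\]
\end{lemma}

\begin{proof}
This holds initially. Every step of an iteration uses some $b\in[b_+/3,b_+]$, because a step at $\beta-\delta$ is taken only if $\beta\ge2\delta$. If a step does not pass, then $\lambda>\Lambda(b)\ge\Lambda(b_+)/3$, by Lemma~\ref{lem:cert} and \eqref{eq:Lambda}. The halved weight exceeds $\Lambda(b_+)/6$, and $b_+$ is unchanged. In a successful iteration $\lambda$ doubles. Under each of the four rules the new value of $b_+$ is at most $\beta+2\delta\le2b_+$, so the right-hand side at most doubles.
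\end{proof}

\begin{proposition}\label{prop:main}
After $T\ge T_0$ iterations, the certificate $P[0]$ has $c\le0$, $W>0$ and
\[
\frac{2\sqrt v}W\le\frac{1920}{\sqrt T\,\Lambda(\bar b)},\qquad\text{where }\bar b=\frac{\sqrt T}{160R}.
\]
This remains true if monotonicity of $V$ is replaced by \eqref{eq:minty}.
\end{proposition}

\begin{proof}
Neither the lemmas above nor the argument below use monotonicity except through \eqref{eq:minty}. Put $B=4+\frac12\log T+2\log\rho$. By Lemma~\ref{lem:key}, $S\le2^Br$ throughout the run. Since $T\ge T_0\ge25600$, we have $T/2\ge800\log T$ and $T/2\ge1600(4+a+2\log\rho)$. Adding these gives
\begin{equation}\label{eq:T}
T\ge1600\,(a+B).
\end{equation}

\emph{Step 1: the number of rounds.} Let $J$ be the number of rounds, so that the final weight is $2^{2J-T}\lambda_0$. We have $b_+\ge1/(40S)\ge2^{-B}/(40r)$. By \eqref{eq:Lambda} and \eqref{eq:a}, $\Lambda(b_+)\ge2^{-a-B}\lambda_0/40$. Lemma~\ref{lem:weight} gives $2^{2J-T}\ge2^{-a-B}/240$, so
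\[
J\ge(T-a-B-8)/2.
\]

\emph{Step 2: the final certificate.} The certificate $P[0]$ has slope zero, so $c=-p\le0$. By Lemma~\ref{lem:key} and Step 1,
\[
4t-v\ge\frac{J-10-5B}{40}\ge\frac{T-a-11B-28}{80}\ge\frac T{100}.
\]
The last inequality follows from $a+11B+28\le18(a+B)$ and \eqref{eq:T}. Together with \eqref{eq:valid}, this yields
\[
t\ge T/400,\qquad v\le4t,\qquad p=-c\le4R\sqrt t.
\]

\emph{Step 3: its total weight.} Call the sum of the $\theta_i$ over a set of steps the \emph{mass} of that set. Since $\bar b\le\sqrt t/(8R)$, the steps with $b_i<\bar b$ have mass at most $\bar b\,p\le t/2$. The steps from rounds $j\le a+B$ have mass at most $a+B$, which is at most $t/4$ by \eqref{eq:T}. The remaining steps thus have mass at least $t/4$.

Consider one of the remaining steps, taken in round $j>a+B$. In that round $b_+\ge b_i\ge\bar b$. Moreover,
\[
2^{j-1}\lambda_0\ge2^{B-1}\Lambda(1/r)\ge\sqrt T\,\Lambda(1/r)\ge\Lambda(\sqrt T/r)\ge\Lambda(\bar b).
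\]
By Lemma~\ref{lem:weight}, the weight of the step is at least $\Lambda(\bar b)/6$. Hence $W\ge t\Lambda(\bar b)/24$, and
\[
\frac{2\sqrt v}W\le\frac{96}{\sqrt t\,\Lambda(\bar b)}\le\frac{1920}{\sqrt T\,\Lambda(\bar b)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:cuts}, \eqref{eq:cert} and $c\le0$, we have $\ip{V(u)}{\bar X_T-u}\le2\sqrt v\,N(u)/W$. Proposition~\ref{prop:main} and the definition of $\Lambda$ give \eqref{eq:main}. Parts a)--c) follow because $R\le\sqrt{H_\psi}$, and $N\le\sqrt{H_\psi}$ on $\cC$.
\end{proof}

\section{Analysis of Short Runs}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
\emph{Step 1: normalization.} If the method ever queries a zero of $V$, it returns that point, whose gap is nonpositive by monotonicity. Otherwise it works with $\tilde V(x)=\sqrt K\,V(x)/\norm{V(x)}_{x,*}$, which we set to $0$ at the zeros of $V$. This field satisfies \eqref{eq:minty}, and it satisfies \eqref{eq:MB} with constant $\sqrt K$. Its safe weight is therefore $\Lambda\equiv1$.

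A function $z$ built from $\tilde V$ with total weight $W$ has the form \eqref{eq:cuts} for $V$, with rescaled weights whose sum is at least $W\sqrt K/M$. The output $\hat x$ will be the average under these rescaled weights. By \eqref{eq:cuts}, it suffices to produce, for $\tilde V$, a function $z$ with
\begin{equation}\label{eq:goal}
z(u)/W\le11\,(R+N(u))/\sqrt k\qquad\text{for all }u\in\X.
\end{equation}

\emph{Step 2: sweeps.} The method maintains a number $r_{\rm lo}$, initially equal to $r$. A \emph{sweep with ratio $q>1$} starts from the certificate $P$ with no steps and $c=v=0$. It repeatedly computes
\[
P'=\Step(P,b,1)\qquad\text{with }b=\sqrt k/(q\,r_{\rm lo}).
\]
If $bc'\ge-1$, it \emph{accepts} the step and replaces $P$ by $P'$. Otherwise it \emph{rejects} the step, keeps $P$, and multiplies $r_{\rm lo}$ by $q$. The sweep ends after $k$ acceptances, in which case it \emph{completes}, or after $k$ rejections. It uses fewer than $4k$ evaluations.

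After $n_1$ acceptances and $n_2$ rejections, the current $P$ and $b$ satisfy
\[
bc\ge-1\qquad\text{and}\qquad v+bc\le2n_1+n_2.
\]
Indeed, an acceptance preserves these inequalities by \eqref{eq:pass}. A rejection divides $bc$ by $q$, which keeps it at least $-1$ and raises it by at most $1$.

At a rejected step, put $\eta=-bc'>1$. By \eqref{eq:pass}, $v'\le3k+\eta\le4k\eta^2$. Then \eqref{eq:valid} gives $\eta/b\le4\sqrt k\,\eta R$, that is, $q\,r_{\rm lo}\le4kR$. Hence, at all times,
\begin{equation}\label{eq:lo}
r_{\rm lo}\le4kR.
\end{equation}

When a sweep completes, the method stores its certificate together with the current value $r_{\rm hi}=q\,r_{\rm lo}$, overwriting any earlier pair. This certificate has $W=k$, $v\le4k$ and $c\le3k/b=3\sqrt k\,r_{\rm hi}$. So
\begin{equation}\label{eq:stored}
z(u)/W\le\bigl(3r_{\rm hi}+4N(u)\bigr)/\sqrt k.
\end{equation}

\emph{Step 3: the schedule.} Let $q_j=2^{k^j}$. Run sweeps with ratios $q_1,q_2,\dotsc$ until one completes, say with ratio $q_n$. Then run sweeps with ratios $q_{n-1},\dots,q_1$.

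A sweep with ratio $q_j$ that does not complete multiplies $r_{\rm lo}$ by $q_j^k=q_{j+1}$. If $n\ge2$, then \eqref{eq:lo} gives $q_n\le4k\rho$, so $k^n\le\log(4k\rho)\le k\log(4\rho)$. In all cases,
\[
n\le1+\log\log(4\rho)/\log k.
\]
From the first completed sweep onwards, a sweep with ratio $q_j$ ends with $r_{\rm hi}\le q_jr_{\rm lo}$. This is clear if the sweep completes. If it does not, then $r_{\rm hi}\le q_{j+1}r_{\rm lo}$ held before it, so $r_{\rm hi}\le r_{\rm lo}$ holds after it. At the end of the schedule, therefore, $r_{\rm hi}\le2^kr_{\rm lo}$.

\emph{Step 4: the final run.} Let $r'=r_{\rm lo}/(4k)$, so that $r'\le R$ by \eqref{eq:lo}. The function $\psi+r'^2$ is a root-convex $K$-regularizer, and its root is at most $N+R$. Run TwinProx on $\tilde V$ with this regularizer and $\lambda_0=1$, for $T=32000k$ iterations. Then check whether its certificate $P[0]$, which always has $c\le0$, satisfies
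\[
W>0\qquad\text{and}\qquad2\sqrt v/W\le1920/\sqrt T.
\]
If it does, use this certificate. It satisfies \eqref{eq:goal} because $1920/\sqrt{32000}<11$.

If it does not, use the stored certificate. We claim that in this case $R>r_{\rm hi}$, so that \eqref{eq:stored} implies \eqref{eq:goal}. Suppose instead that $R\le r_{\rm hi}$. The ratio $\rho$ of the new regularizer is then at most
\[
\sqrt2\,R/r'\le4\sqrt2\,k\,2^k\le2^{3k}.
\]
Since $a=0$, its burn-in is at most $3200(8+6k)\le T$. By Proposition~\ref{prop:main} the check would have succeeded, a contradiction.

The $2n-1$ sweeps and the final run use $\bigO(kn)$ evaluations in total, as claimed.
\end{proof}

\end{document}
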